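\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\be}{{\bf 1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Ve}{\operatorname{Vec}}

\begin{document}

\title{Brauer traces for fusion categories of dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
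We show that the state sums of a spherical fusion category in
characteristic $p$ have canonical lifts to characteristic zero. The global
dimension may vanish, and no lift of the category is needed. The lift is a
Witt vector attached to a 3-manifold with boundary and an infinite pro-$p$
quotient of its fundamental group. For a fibration over the circle it is
the Brauer trace of the monodromy. Consequently, the Brauer traces of the
monodromies of all fibrations of one manifold are the values of a single
continuous function on a $p$-adic projective space. We also deduce that
the Turaev-Viro invariants of a category with semisimple reduction converge
in $p$-towers, up to Frobenius, to a limit which depends only on the
reduction.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study fusion categories of zero global dimension. They
occur only in positive characteristic, and their duals may fail to be
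semisimple. For this reason they are among the motivations which Etingof
and Ostrik \cite{EO} give for the theory of finite tensor categories. They
are hard to work with for two reasons.

1. A fusion category of nonzero global dimension lifts to characteristic
zero (\cite{ENO}, Theorem 9.3), but this theorem does not apply in
dimension zero.

2. Graphical calculus gives identities between traces only in the ground
field, so it determines multiplicities only modulo $p$.

For finite groups the second difficulty is overcome by Brauer characters.
One would therefore like to know which identities of graphical calculus
have counterparts for Brauer traces. We answer this for the basic identity
of three-dimensional topological field theory, which says that the trace of
a mapping class depends only on its mapping torus.

Let $k=\overline{\BF}_p$, let $W$ be its ring of Witt vectors, and let
$[x]\in W$ be the Teichm\"uller lift of $x\in k$. The {\it Brauer trace}
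of a matrix $T$ over $k$ with eigenvalues $\lambda_i$ is
$\Br(T)=\sum_i[\lambda_i]$. Let $\cC$ be any spherical fusion category over
$k$, and let $M$ be a compact connected oriented 3-manifold with nonempty
boundary.

In Section 2 we prove two congruences for coverings of tensor networks. In
Section 3 we use them to attach an invariant
$$Z_\cC(M,\Pi)\in W$$
to every infinite pro-$p$ quotient $\Pi$ of $\pi_1(M)$ (Theorem
\ref{main}). Modulo $p$ it is the Turaev-Viro invariant of $M$. If $\cC$
has a lift, even a ramified one, then $Z_\cC(M,\Pi)$ describes the $p$-adic
behavior of the Turaev-Viro invariants of this lift in the tower defined by
$\Pi$ (Theorem \ref{lift}).

In Section 4 we show that if $\Pi=\BZ_p$ comes from a fibration with
monodromy $\varphi$, then $Z_\cC(M,\Pi)=\Br(\rho(\varphi))$, where $\rho$ is
the mapping class group representation defined by $\cC$ (Theorem
\ref{fib}). Hence the monodromies $\varphi,\varphi'$ of two fibrations of
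$M$ whose cohomology classes are proportional modulo $p^m$ satisfy
$$\Br(\rho(\varphi))\equiv\Br(\rho(\varphi'))\pmod{p^{m+1}}.$$
The two fibers usually have different topological types. The case $m=0$ is
the classical trace identity. Section 5 contains examples.

These results fall short of the main problems of the subject. We do not
lift the category itself, we obtain nothing for closed manifolds when
$\dim\cC=0$ (see Remark \ref{closed}), and we prove no case of the finite
generation conjecture of \cite{EO}.

The closest earlier work is that of Guo, Li and Lu \cite{GLL}. They prove
an identity between Brauer traces for Hopf algebras of dimension prime to
$p$ by lifting the weights of a two-dimensional lattice model arbitrarily
and using a cyclic symmetry of $p$-power order. We apply the same principle
to three-dimensional state sums and arbitrary $p$-groups. The orbit
counting in Section 2 is the standard mechanism behind Witt vectors, see
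\cite{DS}, \cite{Ka}. Congruences modulo $p$ for quantum invariants of
cyclic coverings were proved by Gilmer \cite{Gi}, and $p$-adic limits of
Betti numbers in towers were studied by Kionke \cite{Ki}.

\section{Networks over Witt vectors}

\subsection{Definitions and notation}
We denote by $\sigma$ the Frobenius automorphism of $W$. Thus
$[xy]=[x][y]$ and $\sigma[x]=[x]^p$.

\begin{definition}
A {\it network} $\cN$ over a commutative ring $R$ consists of the following
data.

(i) A finite bipartite graph, in which multiple edges are allowed. Its two
kinds of vertices are called {\it variables} and {\it factors}, and its
edges are called {\it slots}.

(ii) A finite set $S_x$ for each variable $x$.

(iii) A {\it weight} $w_f:\prod_aS_{x(a)}\to R$ for each factor $f$. Here
$a$ runs over the slots at $f$, and $x(a)$ is the other end of $a$.
\end{definition}

A {\it state} is an element $s\in\prod_xS_x$. Its weight is
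$w(s)=\prod_fw_f(s)$, and the {\it partition function} of $\cN$ is
$Z(\cN)=\sum_sw(s)$.

Suppose we are given a principal $\Gamma$-covering of the graph, where
$\Gamma$ is a finite group. Pulling back the sets and the weights, we
obtain a network $\cN_\Gamma$. The group $\Gamma$ acts freely on its
variables and on its factors, and preserves the weights of states.

Let $\cO$ be the ring of integers in a finite extension of $W[1/p]$, and
let $v$ be its valuation, normalized by $v(p)=1$. A {\it lift} to $\cO$ of
a network over $k$ is obtained by lifting all values of all weights in an
arbitrary way. We write $[\cN]$ for the Teichm\"uller lift of $\cN$ to $W$.

\subsection{Independence of the lift}

\begin{lemma}\label{indep}
Let $\cN',\cN''$ be two lifts to $\cO$ of a network over $k$, let
$|\Gamma|=p^n$, and let $\pi$ be a uniformizer of $\cO$. Then
$$v\bigl(Z(\cN'_\Gamma)-Z(\cN''_\Gamma)\bigr)\ \ge\
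\min_{0\le j\le n}\bigl(p^jv(\pi)+n-j\bigr).$$
The right hand side tends to infinity with $n$, and it equals $n+1$ if
$\cO=W$.
\end{lemma}

\begin{proof}
Write $w''_f=w'_f+\pi u_f$. Expanding the product over the factors of the
covering, we get
$$Z(\cN''_\Gamma)=\sum_T\pi^{|T|}Z_T.$$
Here $T$ runs over the subsets of the set of factors of the covering, and
$Z_T\in\cO$ is the partition function with weights $u_f$ on $T$ and $w'_f$
elsewhere. The empty set contributes $Z(\cN'_\Gamma)$.

Let $T$ be nonempty, with stabilizer of order $p^j$ in $\Gamma$. The
stabilizer acts freely on $T$, so $|T|\ge p^j$. The orbit of $T$ has
$p^{n-j}$ elements, and they all give the same term. Hence the orbit
contributes a multiple of $p^{n-j}\pi^{p^j}$. This proves the inequality.
The last assertion holds because $p^jv(\pi)-j$ is bounded below, and
$p^j-j\ge1$, with equality for $j=0$.
\end{proof}

\subsection{Passage to the limit}
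For a network $\cN$ over $k$ and a covering with group $\Gamma$ of order
$p^n$, put
$$z_\Gamma(\cN)=\sigma^{-n}Z([\cN]_\Gamma)\in W.$$

\begin{lemma}\label{cauchy}
Let $U$ be a normal subgroup of $\Gamma$ which lies in every subgroup of
index at most $p^m$. Then $z_\Gamma(\cN)\equiv z_{\Gamma/U}(\cN)$ modulo
$p^{m+1}$.
\end{lemma}

\begin{proof}
Let $|U|=p^r$. If a state of $[\cN]_\Gamma$ is not fixed by $U$, then its
stabilizer has index at least $p^{m+1}$. So the sum of the weights of all
such states is divisible by $p^{m+1}$.

The states fixed by $U$ are the pullbacks of the states $s$ of
$[\cN]_{\Gamma/U}$. The pullback of $s$ has weight $w(s)^{p^r}$. Since
$w(s)$ is a product of Teichm\"uller lifts, this is $\sigma^rw(s)$. Thus
$Z([\cN]_\Gamma)\equiv\sigma^rZ([\cN]_{\Gamma/U})$ modulo $p^{m+1}$, and it
remains to apply $\sigma^{-n}$.
\end{proof}

Let $\Pi$ be a topologically finitely generated pro-$p$ group, and let
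$\Pi_m$ be the intersection of its open subgroups of index at most $p^m$.
There are finitely many such subgroups, so the groups $\Pi_m$ form a
cofinal system of open normal subgroups. Suppose the graph of $\cN$ is
equipped with compatible principal coverings for all finite quotients
$\Gamma$ of $\Pi$.

\begin{proposition}\label{limit}
{\em (i)} The limit $z_\Pi(\cN)=\lim_\Gamma z_\Gamma(\cN)$ exists in $W$,
and it is congruent to $z_{\Pi/\Pi_m}(\cN)$ modulo $p^{m+1}$.

{\em (ii)} If $\Pi$ is infinite, then for any lift $\cN'$ of $\cN$ to $\cO$
the difference $Z(\cN'_\Gamma)-\sigma^nz_\Pi(\cN)$, where $p^n=|\Gamma|$,
tends to zero.
\end{proposition}

\begin{proof}
If $\Gamma$ surjects onto $\Pi/\Pi_m$, then Lemma \ref{cauchy} applies to
the kernel of this surjection. This gives (i). If $\Pi$ is infinite, then
$n\to\infty$, so (ii) follows from (i) and Lemma \ref{indep} applied to
$\cN'$ and $[\cN]$.
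\end{proof}

\subsection{The circle}
The following well known fact is the simplest case of Lemma \ref{indep}.

\begin{lemma}\label{circle}
Let $\tilde T$ be a square matrix over $W$ with reduction $T$. Then
$\Tr(\tilde T^{p^n})\equiv\sigma^n\Br(T)$ modulo $p^{n+1}$.
\end{lemma}

\begin{proof}
Consider the network with one variable and one factor, joined by two slots,
whose weight is $\tilde T$. Its connected cyclic covering of degree $p^n$
has partition function $\Tr(\tilde T^{p^n})$. By Lemma \ref{indep} we may
replace $\tilde T$ by any other lift of $T$. Choose a lift which is
conjugate to a triangular matrix with diagonal entries $[\lambda_i]$. For
this lift the trace is $\sum_i[\lambda_i]^{p^n}=\sigma^n\Br(T)$.
\end{proof}

\section{Lifting of state sums}

\subsection{The Turaev-Viro network}\label{tv}
An {\it ideal triangulation} of $M$ is a decomposition of $M$ into
truncated tetrahedra, whose truncation triangles make up $\partial M$. By
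edges and faces we mean those of the tetrahedra before truncation. We use
the theorem of Matveev and Piergallini (\cite{Ma}, \cite{Pi}): ideal
triangulations of $M$ with at least two tetrahedra exist, and any two of
them are related by $2$--$3$ moves and their inverses. A $2$--$3$ move
replaces a bipyramid made of two distinct tetrahedra with a common face by
three tetrahedra around a new edge. We consider only triangulations with at
least two tetrahedra.

Let us recall the state sum, see \cite{BW} and \cite{TuVi}. Let $I$ be the
set of isomorphism classes of simple objects of $\cC$. Orient the edges of
an ideal triangulation $\cT$, and color them by elements of $I$. To an
oriented face one assigns the space $\Hom(\be,X\otimes Y\otimes Z)$, where
$X,Y,Z$ are the colors of its sides, dualized when the orientations
disagree. The two orientations of a face give dual spaces. A tetrahedron
gives a linear form, the $6j$-symbol, on the tensor product of the spaces
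of its four faces. Contract the $6j$-symbols along all faces, multiply by
the dimensions of the colors of all edges, and sum over the colorings. The
result is denoted by $\TV_\cC(M)\in k$.

It does not depend on $\cT$ because of the Biedenharn-Elliott identity.
Namely, fix the colors of the nine edges of a bipyramid. Then the
contraction of the two $6j$-symbols before the move equals the sum, over
the colors $X$ of the new edge, of $\dim X$ times the contraction of the
three $6j$-symbols after the move. There are no interior vertices, so the
global dimension of $\cC$ does not appear anywhere.

We write the state sum as a network $\cN(\cT)$. Let $N$ be an upper bound
for the dimensions of the spaces assigned to faces. For each face and each
coloring of its sides, choose dual bases in its two spaces. The variables
are the edges, with range $I$, and the faces, with range $\{1,\dots,N\}$.
There is one factor for each edge, whose weight is the dimension of its
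color. There is also one factor for each tetrahedron, with six slots for
edges and four slots for faces. Its weight is the value of the $6j$-symbol
on the basis vectors, and is zero if some index exceeds the dimension of
the corresponding space. Clearly $Z(\cN(\cT))=\TV_\cC(M)$.

Let $M_\Gamma\to M$ be a regular covering with finite group $\Gamma$. Open
edges, faces and tetrahedra are simply connected, so $\Gamma$ acts freely on
the sets of their preimages. Hence the network of the lifted triangulation,
with all choices pulled back from $M$, is a covering $\cN(\cT)_\Gamma$ in
the sense of Section 2.

\subsection{The invariant}
By a {\it pro-$p$ quotient} of $\pi_1(M)$ we mean a quotient $\Pi$ of its
pro-$p$ completion by a closed normal subgroup. Such a group is
topologically finitely generated, and its finite quotients $\Gamma$ define
a tower of coverings $M_\Gamma$.

\begin{theorem}\label{main}
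Let $\Pi$ be an infinite pro-$p$ quotient of $\pi_1(M)$. Then
$$Z_\cC(M,\Pi):=z_\Pi(\cN(\cT))\in W$$
depends only on $\cC$, $M$ and $\Pi$. It has the following properties.

{\em (i)} Its reduction modulo $p$ is $\TV_\cC(M)$.

{\em (ii)} Let $\Pi'$ be another infinite pro-$p$ quotient, and suppose
that $\Pi/\Pi_m=\Pi'/\Pi'_m$ as quotients of $\pi_1(M)$. Then
$Z_\cC(M,\Pi)\equiv Z_\cC(M,\Pi')$ modulo $p^{m+1}$.

{\em (iii)} If $M'\to M$ is the covering defined by an open subgroup
$\Pi'\subset\Pi$ of index $p^r$, then
$Z_\cC(M',\Pi')=\sigma^rZ_\cC(M,\Pi)$.
\end{theorem}

\begin{proof}
First fix $\cT$. Increasing $N$ adds only states of weight zero. A change
of the orientations of the edges and of the bases has the following effect
on the network. The ranges of some edge variables are permuted by duality.
For each face and each coloring of its sides there is a matrix
$g\in GL_N(k)$. It acts on the index of this face in one of the adjacent
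tetrahedra, and its inverse transpose acts in the other.

Lift each $g$ to $GL_N(W)$ and apply the resulting transformation to the
Teichm\"uller lift of the old network. We obtain a lift of the new network.
On any covering the lifted matrices cancel along each face, so the
partition functions do not change. By Proposition \ref{limit} (ii), the
element $z_\Pi$ does not change either.

Now let $\cT'$ be obtained from $\cT$ by a $2$--$3$ move. Make the same
choices on the edges and faces common to both triangulations. In
$[\cN(\cT)]$, multiply the weights of the two tetrahedra of the bipyramid
and sum over the index of their common face. This replaces two factors by
one. The new factor has fifteen slots, one for each of the nine edges and
six faces of the boundary of the bipyramid. (Some of these may be
identified in $M$, in which case several slots lead to the same variable.)
Call the resulting network $\cN_1$.

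Similarly, in $[\cN(\cT')]$ multiply the weights of the three new
tetrahedra and of the new edge, and sum over the color of the new edge and
the indices of the three new faces. We get a network $\cN_2$ with the same
graph as $\cN_1$.

The preimage of the open bipyramid in $M_\Gamma$ is a disjoint union of
$|\Gamma|$ copies of it, and the same summations can be performed in each
copy. Therefore
$$Z([\cN(\cT)]_\Gamma)=Z((\cN_1)_\Gamma),\qquad
Z([\cN(\cT')]_\Gamma)=Z((\cN_2)_\Gamma).$$
The Biedenharn-Elliott identity need not hold over $W$, but it holds over
$k$. Thus $\cN_1$ and $\cN_2$ are lifts of the same network. By Lemma
\ref{indep}, the two partition functions are congruent modulo $p|\Gamma|$.
Since $\Pi$ is infinite, we get $z_\Pi(\cN(\cT))=z_\Pi(\cN(\cT'))$. By the
theorem of Matveev and Piergallini, $Z_\cC(M,\Pi)$ is well defined.

To prove (i) and (ii), fix one triangulation and apply Proposition
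\ref{limit} (i). For (i) take $m=0$, and note that $\Pi_0=\Pi$.

To prove (iii), use on $M'$ the triangulation lifted from $M$. The open
normal subgroups $U$ of $\Pi$ contained in $\Pi'$ are cofinal in both
groups. For such $U$ both definitions use the partition function of
$M_{\Pi/U}$, and the powers of $\sigma$ by which it is normalized differ by
$r$.
\end{proof}

\begin{remark}\label{closed}
Removing an open ball from $M$ corresponds to the $1$--$4$ move, which
multiplies the weight of one tetrahedron by $\dim\cC$. The argument above
shows that it multiplies $Z_\cC(M,\Pi)$ by $[\dim\cC]$. If $\dim\cC\ne0$,
we can divide by this factor and obtain an invariant of closed manifolds.
If $\dim\cC=0$, this is impossible.
\end{remark}

\subsection{Comparison with characteristic zero}
By a {\it lift} of $\cC$ to $\cO$ we mean an $\cO$-linear spherical
category $\tilde\cC$ with reduction $\cC$, in which every object is a finite
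direct sum of objects $X_i$, $i\in I$, with $\Hom(X_i,X_i)=\cO$ and
$\Hom(X_i,X_j)=0$ for $i\ne j$. Its state sums are those of a spherical
fusion category of characteristic zero.

\begin{theorem}\label{lift}
Let $\tilde\cC$ be a lift of $\cC$ to $\cO$, and let $\Pi$ be an infinite
pro-$p$ quotient of $\pi_1(M)$. Then
$$\TV_{\tilde\cC}(M_\Gamma)-\sigma^nZ_\cC(M,\Pi)\longrightarrow0,
\qquad p^n=|\Gamma|,$$
as $\Gamma$ runs over the finite quotients of $\Pi$.
\end{theorem}

\begin{proof}
The spaces which $\tilde\cC$ assigns to faces are free $\cO$-modules. The
pairings between them are perfect, since their reductions are. After
choosing dual bases, we see that the network of $\tilde\cC$ is a lift of
the network of $\cC$. Its $\Gamma$-covering has partition function
$\TV_{\tilde\cC}(M_\Gamma)$. Now apply Proposition \ref{limit} (ii).
\end{proof}

Thus the limiting values lie in the unramified ring $W$, and they are the
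same for all lifts of $\cC$.

\section{Brauer traces of mapping classes}

\subsection{Representations of mapping class groups}
Let $\Sigma$ be a compact connected oriented surface with nonempty boundary
and negative Euler characteristic. We treat its boundary components as
punctures. For an ideal triangulation $t$ of $\Sigma$, let $V(t)$ be the
direct sum, over the colorings of the edges of $t$, of the tensor products
of the spaces assigned to the triangles.

If $t'$ is obtained from $t$ by a flip, then the $6j$-symbol, multiplied by
the dimension of the color of the new edge, defines an isomorphism
$V(t)\to V(t')$. Any two ideal triangulations are connected by flips. It is
well known that the composite isomorphism does not depend on the sequence
of flips. So the mapping class group of $\Sigma$ acts on $V(t)$, and we
denote this representation by $\rho$. We fix the convention for mapping
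tori so that $\rho(\varphi)$ is the operator obtained by going once around
the mapping torus of $\varphi$.

\subsection{Fibered manifolds}
Suppose that $M$ fibers over the circle with fiber $\Sigma$ as above and
monodromy $\varphi$. The fibration defines a surjection
$\chi:\pi_1(M)\to\BZ$, that is, a primitive class in $H^1(M,\BZ)$. We call
such classes {\it fibered}, and we write $\varphi=\varphi_\chi$.

Every class $\chi\in H^1(M,\BZ_p)$ which is not divisible by $p$ defines a
pro-$p$ quotient $\Pi_\chi\cong\BZ_p$ of $\pi_1(M)$. This quotient depends
only on the image of $\chi$ in the projective space
${\mathbb P}H^1(M,\BZ_p)$.

\begin{theorem}\label{fib}
For a fibered class $\chi$ one has
$Z_\cC(M,\Pi_\chi)=\Br(\rho(\varphi_\chi))$.
\end{theorem}

\begin{proof}
Choose a sequence of flips from $t$ to $\varphi(t)$ in which every edge of
$t$ is flipped at some time. For instance, pass through a triangulation
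which has no edges in common with $t$. Attach one tetrahedron for each
flip, and glue the top to the bottom by means of $\varphi$. This gives an
ideal triangulation $\cT$ of $M$.

Pull back $\cT$, with all choices, to the infinite cyclic covering
$\Sigma\times{\mathbb R}$. It is swept out by a sequence of triangulations
$t_i$, $i\in\BZ$, of $\Sigma$. Consecutive ones differ by a flip, and the
deck transformation takes $t_i$ to $t_{i+l}$, where $l$ is the number of
flips.

Let $\tilde V_i$ be the free $W$-module on the set of assignments of colors
to the edges of $t_i$ and of indices in $\{1,\dots,N\}$ to its faces. The
$i$-th flip defines a map $\tilde V_{i-1}\to\tilde V_i$. Its matrix entry
is zero unless the two assignments agree on the common edges and faces. In
that case it is the product of the Teichm\"uller weights of the tetrahedron
and of the new edge. Compose $l$ such maps and identify $\tilde V_l$ with
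$\tilde V_0$ by the deck transformation. We obtain an endomorphism
$\tilde T$ of $\tilde V_0$.

Each edge and each face of the covering is created by exactly one flip.
Hence the partition function of $[\cN(\cT)]$ on the cyclic covering of
degree $p^n$ is $\Tr(\tilde T^{p^n})$.

Let $T$ be the reduction of $\tilde T$. We have
$\tilde V_0\otimes k=V(t)\oplus V'$, where $V'$ is spanned by the
assignments in which some index exceeds the dimension of its space. Every
face of $t_0$ is covered by one of the $l$ tetrahedra, and every face of
$t_l$ is created by one of them. So $T$ vanishes on $V'$, and its image
lies in $V(t)$. By construction, $T$ acts on $V(t)$ as $\rho(\varphi)$.
Thus $\Br(T)=\Br(\rho(\varphi))$, and the theorem follows from Lemma
\ref{circle}.
\end{proof}

\subsection{Congruences between fibrations}

\begin{corollary}\label{cong}
Let $\chi,\chi'$ be fibered classes of $M$, and let $m\ge0$.

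{\em (i)} If $\chi'\equiv u\chi$ modulo $p^m$ for an integer $u$ prime to
$p$, then
$$\Br(\rho(\varphi_\chi))\equiv\Br(\rho(\varphi_{\chi'}))\pmod{p^{m+1}}.$$

{\em (ii)} If $r\ge1$ and $\chi'\equiv\chi$ modulo $rp^m$, then
$$\Br(\rho(\varphi_\chi)^r)\equiv\Br(\rho(\varphi_{\chi'})^r)
\pmod{p^{m+1}}.$$
\end{corollary}

\begin{proof}
For $\Pi=\BZ_p$ we have $\Pi_m=p^m\BZ_p$. So (i) follows from Theorem
\ref{fib} and Theorem \ref{main} (ii).

In (ii) the classes $\chi$ and $\chi'$ define the same cyclic covering $M'$
of degree $r$. The classes $\chi/r$ and $\chi'/r$ on $M'$ are fibered, with
monodromies $\varphi_\chi^r$ and $\varphi_{\chi'}^r$, and they are
congruent modulo $p^m$. Apply (i) to $M'$.
\end{proof}

\begin{corollary}\label{interp}
Suppose that $M$ has a fibered class. Then the function
$\chi\mapsto\Br(\rho(\varphi_\chi))$ extends uniquely to a continuous
function ${\mathbb P}H^1(M,\BZ_p)\to W$. The extension is
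$\chi\mapsto Z_\cC(M,\Pi_\chi)$.
\end{corollary}

\begin{proof}
The function $\chi\mapsto Z_\cC(M,\Pi_\chi)$ is continuous by Theorem
\ref{main} (ii), and it is an extension by Theorem \ref{fib}.

For uniqueness we check that the fibered classes are dense. By \cite{Th}, a
fibered class lies in an open cone in $H^1(M,{\mathbb R})$ all of whose
primitive integral classes are fibered. An open cone meets every residue
class modulo $p^m$. If this residue class is nonzero modulo $p$, then each
integral vector in it is the product of a primitive vector and an integer
prime to $p$. This proves the density.
\end{proof}

\section{Examples}

\subsection{Finite groups}
Let $\cC=\Ve_G$ for a finite group $G$. Its global dimension vanishes when
$p$ divides $|G|$. The space $V(t)$ has as a basis the set $\Omega$ of flat
$G$-colorings of the edges of $t$, and a mapping class $\varphi$ permutes
$\Omega$. A cycle of length $l$ has Brauer trace $l$ if $l$ is a power of
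$p$, and $0$ otherwise. Hence for a fibered class $\chi$ the invariant
$Z_\cC(M,\Pi_\chi)$ is the number of points of $\Omega$ whose period under
$\varphi_\chi$ is a power of $p$. The Turaev-Viro invariant gives this
integer only modulo $p$.

\subsection{Verlinde categories}
Let $p\ge5$, and let $\cC$ be the even part of the Verlinde category
${\rm Ver}_p$. Its simple objects have dimensions $1,3,\dots,p-2$, so its
global dimension is
$$1^2+3^2+\dots+(p-2)^2=\frac{p(p-1)(p-2)}{6},$$
which is zero in $k$. This category is defined over $\BF_p$, so
$Z_\cC(M,\Pi)\in\BZ_p$. It has a lift to $W[\zeta]$, where $\zeta$ is a
primitive $p$-th root of unity, namely the fusion category of quantum
$SO(3)$ at $\zeta$.

By Theorem \ref{lift}, the $SO(3)$ Turaev-Viro invariants of the manifolds
$M_\Gamma$ at $\zeta$, normalized as in \ref{tv}, converge $p$-adically in
every infinite $p$-tower. The limit lies in $\BZ_p$ and does not depend on
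$\zeta$. For the tower of a fibration, Theorem \ref{fib} identifies the
limit with the Brauer trace of the monodromy for $\cC$; in particular, it
is an algebraic integer.

\end{document}
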